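\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{ytableau}
\usepackage{tikz}
\ytableausetup{centertableaux,boxsize=1.15em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Promotion and web rotation via crossing paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Petersen, Pylyavskyy, and Rhoades proved that rotating an irreducible $A_2$
web promotes the corresponding three row tableau. We give a one page proof.
Because two shortest paths across a disk must meet, the tableau of the rotated
web is lexicographically no larger than the promoted tableau. Because rotation
and promotion are both bijections, the two tableaux are equal.
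\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We begin by fixing notation for tableaux, for which \cite{St} is a general
reference. Let $\lambda \vdash N$ be a partition, drawn with its longest row on
top, and let $(a,b)$ be the box in row $a$ and column $b$. A \emph{standard
Young tableau} of shape $\lambda$ places $1,\ldots,N$ in the boxes so that rows
and columns increase. These tableaux form the set $SYT(\lambda)$. Write $r_T(j)$
for the row of $T$ that contains $j$. The \emph{Yamanouchi word}
$r_T(1)\cdots r_T(N)$ determines $T$, and we order $SYT(\lambda)$ totally by
comparing these words lexicographically. Thus $S<T$ means that
$r_S(k)<r_T(k)$ for the least $k$ at which the two words differ.

Our subject is the following operation of Sch\"utzenberger \cite{Sch}.

\begin{definition}[Promotion]
For $T\in SYT(\lambda)$, the tableau $p(T)$ is obtained in three steps.
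\begin{enumerate}
\item Erase the entry $1$, leaving a hole at $(1,1)$.
\item As long as there is an entry immediately to the right of or below the
hole, slide the smallest such entry into the hole.
\item Subtract $1$ from each entry, and write $N$ in the hole.
\end{enumerate}
\end{definition}

The slides can be run backwards, so $p$ is a permutation of $SYT(\lambda)$. The
hole travels only right and down, so each entry moves at most once, by one box
to the left or one box up. For instance,
\[
T=\ytableaushort{125,347,689}\quad\mapsto\quad
\ytableaushort{134,268,579}=p(T),
\]
where the entries $2$ and $7$ of $T$ moved left and the entries $4$ and $9$
moved up.

Haiman \cite{H} showed that $p^N$ is the identity when $\lambda$ is a rectangle.
With two rows this has a pictorial explanation, credited to White in
\cite{PPR}: the tableaux encode noncrossing matchings, and promotion turns the
matching by one step. Petersen, Pylyavskyy, and Rhoades
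\cite[Theorem 2.5]{PPR} found the corresponding picture for three rows.
Matchings are replaced by Kuperberg's $A_2$ webs \cite{K}, which are indexed by
tableaux through the bijection of Khovanov and Kuperberg \cite{KKh}, and
promotion is again rotation. This is Theorem \ref{thm:prom} below.

The proof in \cite{PPR} cuts the web along two zig-zag paths, and uses six
lemmas to find where these paths end and how the depth of each face changes.
Tymoczko \cite[Proposition 5.2]{Ty} gave a simpler proof. She constructs the web
of a tableau from an auxiliary arc diagram, identifies it with the
Khovanov--Kuperberg web by comparing two notions of depth, and then follows the
arcs through a rotation. Russell \cite{Ru} and Patrias \cite{Pa} extended the
theorem to webs with mixed boundary orientations. Fontaine and Kamnitzer
\cite{FK} proved an analogue for the Satake basis using the affine
Grassmannian.

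All of these arguments compute the effect of rotation. Here we only bound it
from one side, and let counting supply the equality. No growth rules, zig-zag
paths, or arc diagrams appear. The one fact about webs that we quote for this
purpose is the Khovanov--Kuperberg bijection itself, which underlies the
statement of the theorem and is also taken as known in \cite{PPR}.

Two of our ingredients are familiar. Lemma \ref{lem:cross} is the classical
Monge inequality for distances between boundary points of a planar graph; see,
e.g., \cite{FR}. Lemma \ref{lem:greedy} recasts as an extremal property the
known rule that promotion alters a Yamanouchi word only where it is forced to;
compare \cite[Section 3]{PPR} and \cite[Section 2]{FK}. Distances between the
faces of a web are studied in depth in \cite{FKK,EL}. What appears to be new is
the observation that these two inequalities and a count prove the theorem.

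Section \ref{sec:A2} recalls webs and their tableaux and states the theorem.
Section \ref{sec:proof} is the entire proof. Section \ref{sec:sieving} recalls
how cyclic sieving follows, and Section \ref{sec:concl} comments on other
shapes.

\section{$A_2$-webs}\label{sec:A2}

We use the conventions of \cite{K,PPR}. Fix $n\geq 1$ and let $N=3n$.

\begin{definition}
An \emph{$A_2$ web} is a directed graph embedded in a disk, considered up to
isotopy fixing the boundary, in which boundary vertices have degree $1$,
internal vertices have degree $3$, and every vertex is a source or a sink. It is
\emph{irreducible} if each internal face has six or more sides. Let
$\mathfrak M_n$ be the set of irreducible webs with $N$ boundary vertices, all
of them sources, numbered $1,\ldots,N$ counterclockwise.
\end{definition}

Let $D\in\mathfrak M_n$. The \emph{distance} $d(f,g)$ between two faces of $D$
is the least number of edges crossed by a curve in the disk that runs from $f$
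to $g$ and avoids the vertices. Let $f_j$ be the face containing the boundary
arc from vertex $j$ to vertex $j+1$, with indices read modulo $N$. (These faces
need not be distinct.) The \emph{depth} of a face is its distance from $f_0$,
and the word $w(D)$ records how the depth changes along the boundary:
\begin{equation}\label{eq:word}
w(D)_j=d(f_0,f_j)-d(f_0,f_{j-1})\in\{1,0,-1\},\qquad 1\leq j\leq N.
\end{equation}
Let $T(D)$ be the array with increasing rows that has $j$ in row $2-w(D)_j$.
In \cite{PPR} it is denoted $T(w(D))$.

\begin{theorem}[\cite{K}, Section 6; \cite{KKh}, Proposition 1]\label{thm:kkh}
The map $D\mapsto T(D)$ is a bijection from $\mathfrak M_n$ to $SYT((n,n,n))$.
\end{theorem}

\begin{remark}
The bijection is phrased in terms of depth in \cite{PPR,Ty}. The original papers
use weights, and the translation is immediate. There, a curve crossing $x$ edges
in one direction and $y$ in the other has weight $x\omega_1+y\omega_2$. The
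curves from $f_0$ to $f_j$ have a least weight $\pi_j$ in dominance order, and
$D\mapsto(\pi_0,\ldots,\pi_N)$ is a bijection onto the dominant paths from $0$
to $0$ with steps $\omega_1$, $\omega_2-\omega_1$, $-\omega_2$. These steps stand
for rows $1$, $2$, $3$. The functional $x\omega_1+y\omega_2\mapsto x+y$ counts
crossings, and it preserves order because it is $1$ on both simple roots. Hence
it sends $\pi_j$ to $d(f_0,f_j)$, and it sends the three steps to $1$, $0$, $-1$.
\end{remark}

The \emph{rotation} $\rho(D)$ is the web $D$ turned so that vertex $j$ becomes
vertex $j-1$ and vertex $1$ becomes vertex $N$. Clearly $\rho$ permutes
$\mathfrak M_n$. Rotating amounts to measuring depth from $f_1$ in place of
$f_0$, so in terms of the faces of $D$,
\begin{equation}\label{eq:rotword}
w(\rho(D))_{j-1}=d(f_1,f_j)-d(f_1,f_{j-1}),\qquad 2\leq j\leq N+1.
\end{equation}

\begin{theorem}[\cite{PPR}, Theorem 2.5]\label{thm:prom}
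Every $D\in\mathfrak M_n$ satisfies
\[
T(\rho(D))=p(T(D)).
\]
\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth]
\draw[gray] (0,0) circle (2);
\foreach \j in {1,...,6}{
  \fill ({60*\j}:2) circle (1.5pt);
  \node at ({60*\j}:2.3) {$\j$};
}
\foreach \t in {90,210,330}{
  \draw[->,thick] (0,0) -- (\t:0.95);
  \draw[->,thick] ({\t-30}:2) -- (\t:0.95);
  \draw[->,thick] ({\t+30}:2) -- (\t:0.95);
}
\foreach \j in {0,2,4}{\node at ({60*\j+30}:1.25) {$f_{\j}$};}
\foreach \j in {1,3,5}{\node at ({60*\j+30}:1.6) {$f_{\j}$};}
\end{tikzpicture}
\caption{A web in $\mathfrak M_2$ and its boundary faces.}\label{fig:web}
\end{figure}

\begin{example}
In Figure \ref{fig:web}, the distances from $f_0$ to $f_0,\ldots,f_6$ are
$0,1,1,2,1,1,0$, and the distances from $f_1$ to $f_1,\ldots,f_7$ are
$0,1,2,2,2,1,0$. Taking differences gives
\[
T(D)=\ytableaushort{13,25,46}\,,\qquad
T(\rho(D))=\ytableaushort{12,34,56}=p(T(D)).
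\]
\end{example}

\section{Proof of Theorem \ref{thm:prom}}\label{sec:proof}

Under promotion, the entry $j$ becomes $j-1$ and never moves to a lower row. We
show first that rotation has the same property, and then that $p(T)$ is the
largest tableau related to $T$ in this way. A count finishes the proof.

\begin{lemma}\label{lem:cross}
Let $D\in\mathfrak M_n$, $T=T(D)$, and $S=T(\rho(D))$. Then
\begin{equation}\label{eq:up}
r_S(j-1)\leq r_T(j)\qquad\text{for all } 2\leq j\leq N.
\end{equation}
\end{lemma}

\begin{proof}
Choose four distinct points, in counterclockwise order, on the boundary arcs
that define $f_0$, $f_1$, $f_{j-1}$, $f_j$. (Two of the points share an arc if
$j=2$ or $j=N$.) Join the first to the third, and the second to the fourth, by
curves crossing as few edges as possible. We may assume that the curves have no
common point on $D$. Their endpoints alternate around the circle, so they meet
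inside some face. Exchanging their tails there gives a curve from $f_0$ to $f_j$
and a curve from $f_1$ to $f_{j-1}$, with the same total number of crossings.
Therefore
\[
d(f_0,f_j)+d(f_1,f_{j-1})\leq d(f_0,f_{j-1})+d(f_1,f_j).
\]
By \eqref{eq:word} and \eqref{eq:rotword} this says that
$w(D)_j\leq w(\rho(D))_{j-1}$, which is \eqref{eq:up}.
\end{proof}

\begin{lemma}\label{lem:greedy}
Let $\lambda\vdash N$ be any shape. If $S,T\in SYT(\lambda)$ satisfy
\eqref{eq:up}, then $S\leq p(T)$.
\end{lemma}

\begin{proof}
Let $P=p(T)$ and suppose that $S>P$. Then for some $k$ the entries
$1,\ldots,k-1$ occupy the same boxes in $S$ and $P$, while $r_P(k)<r_S(k)$. The
shapes agree, so $k<N$, and \eqref{eq:up} gives
\[
r_P(k)<r_S(k)\leq r_T(k+1).
\]
Hence the entry $k+1$ of $T$ moved up during promotion, say from $(a+1,b)$ to
$(a,b)$, and $r_S(k)=a+1$.

The hole never visited the boxes to the left of $(a+1,b)$. Their entries are
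less than $k+1$ in $T$, hence less than $k$ in $P$. On the other hand, $P$ has
$k$ at $(a,b)$ and so has a larger entry at $(a+1,b)$. Thus the entries less than
$k$ fill exactly $b-1$ boxes in each of rows $a$ and $a+1$ of $P$, and therefore
also of $S$. It follows that $S$ has $k$ at $(a+1,b)$, directly below an entry
larger than $k$. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prom}]
List $SYT((n,n,n))$ in increasing order, and let $\iota(T)$ be the position of
$T$ in the list. By the two lemmas,
\[
\iota\bigl(T(\rho(D))\bigr)\leq\iota\bigl(p(T(D))\bigr)
\qquad\text{for all } D\in\mathfrak M_n.
\]
The maps $\rho$, $p$, and $D\mapsto T(D)$ are bijections, so as $D$ ranges over
$\mathfrak M_n$ each side runs through every position exactly once. The two
sides therefore have the same sum, and equality holds for every $D$.
\end{proof}

\begin{remark}\label{rem:two}
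The same argument gives White's theorem for two rows. If $D$ is a noncrossing
matching on $N=2n$ points, then \eqref{eq:word} equals $1$ at the smaller end of
each arc and $-1$ at the larger end. Placing these in rows $1$ and $2$,
respectively, is the usual bijection with $SYT((n,n))$, and nothing in this
section has to be changed.
\end{remark}

\section{Application to cyclic sieving}\label{sec:sieving}

In \cite{PPR}, Theorem \ref{thm:prom} is used to reprove the two and three row
cases of Rhoades's theorem \cite{Rh} that promotion on rectangles exhibits the
cyclic sieving phenomenon of \cite{RSW}. We include the deduction for
completeness. It is not new: it is the argument of \cite[Section 4]{PPR},
expressed through invariant tensors as in \cite{We,FK}. Write
$[m]_q=1+q+\cdots+q^{m-1}$, and for $\lambda\vdash N$ let
\[
X_\lambda(q)=\frac{[1]_q[2]_q\cdots[N]_q}{\prod_{u\in\lambda}[h_u]_q},
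\]
where $h_u$ is the hook length of the box $u$.

We quote two results. First, for $b\in\{2,3\}$ and $N=bn$, consider the
$SL_b$-invariant multilinear functions of $v_1,\ldots,v_N\in\mathbb C^b$. By
Schur--Weyl duality they form the irreducible $S_N$-module of shape $(n^b)$.
This module has a basis $\{[D]\}$ indexed by noncrossing matchings if $b=2$ and
by $\mathfrak M_n$ if $b=3$ \cite{K}. For a matching, $[D]$ is the product of
$\det(v_i,v_j)$ over the arcs $i<j$. For a web, place $v_j$ at boundary vertex
$j$, the determinant at each internal sink, and the dual determinant at each
internal source, with edges read counterclockwise, and contract along the edges.

Second, let $c\in S_N$ be an $N$-cycle and $\zeta$ a primitive $N$th root of
unity. Springer's theorem on regular elements \cite{Sp}, together with the hook
formula for fake degrees, evaluates the irreducible character $\chi^\lambda$ as
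\begin{equation}\label{eq:springer}
\chi^\lambda(c^m)=\zeta^{m\kappa}X_\lambda(\zeta^m),\qquad
\kappa=\sum_i(i-1)\lambda_i.
\end{equation}

\begin{proposition}[\cite{Rh,PPR}]
Let $\lambda=(n^b)$ with $b\in\{2,3\}$. For every $m\geq0$, exactly
$X_\lambda(\zeta^m)$ tableaux in $SYT(\lambda)$ are fixed by $p^m$.
\end{proposition}

\begin{proof}
Rotating a matching reverses the order of the ends of exactly one arc. For a
web, $[D]$ depends only on the cyclic order of the edges at each vertex, since a
$3$-cycle is even. Hence
\[
[\rho(D)](v_1,\ldots,v_N)=(-1)^{b-1}[D](v_N,v_1,\ldots,v_{N-1}).
\]
Taking traces, $\rho^m$ has $(-1)^{(b-1)m}\chi^\lambda(c^m)$ fixed points. By
Theorem \ref{thm:prom} and Remark \ref{rem:two}, so does $p^m$. Finally
$\kappa=(b-1)N/2$, so $\zeta^\kappa=(-1)^{b-1}$, and the sign cancels against
the one in \eqref{eq:springer}.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

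Neither lemma of Section \ref{sec:proof} is special to three rows. Lemma
\ref{lem:greedy} and the count show that, for every shape $\lambda$, promotion
is the only permutation $\varphi$ of $SYT(\lambda)$ such that $S=\varphi(T)$
satisfies \eqref{eq:up} for all $T$. The count is really needed. For example, if
$T$ has Yamanouchi word $112233$, then four of the five tableaux $S$ of its
shape satisfy \eqref{eq:up}.

The inequality in the proof of Lemma \ref{lem:cross} holds for any graph drawn
in a disk, and it remains true if crossings are given arbitrary nonnegative
costs. So suppose that a rotation-closed family of planar diagrams is in
bijection with $SYT(\lambda)$, and that the row of $j$ is a fixed decreasing
function of the difference in \eqref{eq:word}, for such a distance. Then rotation
must correspond to promotion. Gaetz, Pechenik, Pfannerer, Striker, and Swanson
\cite{GPPSS} have matched promotion on four row rectangles with rotation of
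their $SL_4$ webs by other methods. We have not determined whether their
bijection can be described by distances in this way.

\end{document}
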